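\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal{L}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the Freidlin--Wentzell theorem for scalar diffusions with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a scalar diffusion with small noise satisfies the sample path large deviation principle. The only local assumption is the Engelbert--Schmidt integrability condition. We identify the form of every subsequential rate function and give a necessary and sufficient condition for the principle in terms of local principal eigenvalues. If the diffusion coefficient is continuous and positive, the principle holds for every locally integrable drift subject to a growth condition. The rate function is explicit, and in general it is not quadratic in the velocity. We also show that the principle can fail for bounded, uniformly elliptic coefficients which are smooth outside one point.
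\end{abstract}

\section{Introduction}

Fix $x_0\in\real$ and $T>0$. For $\eps\in(0,1]$, let $X^\eps$ solve the stochastic differential equation (SDE)
\begin{align}\label{SDE}
X^\eps_t=x_0+\int_0^t b(X^\eps_s)ds+\sqrt{\eps}\int_0^t\sigma(X^\eps_s)dW_s,
\end{align}
where $W$ is a Brownian motion and $b:\real\to\real$, $\sigma:\real\to(0,\infty)$ are Borel functions. The family $(X^\eps)$ satisfies the large deviation principle (LDP) if there is a lower semicontinuous function $I:C([0,T])\to[0,\infty]$ such that
\begin{align*}
-\inf_{A^\circ}I\leq\liminf_{\eps\to0}\eps\log\p(X^\eps\in A)
\leq\limsup_{\eps\to0}\eps\log\p(X^\eps\in A)\leq-\inf_{\overline A}I
\end{align*}
for all Borel sets $A\subset C([0,T])$. The rate function $I$ is called good if its sublevel sets are compact.

For regular coefficients, Freidlin and Wentzell \cite{FW} proved the LDP with
\begin{align}\label{FW}
I(\phi)=\int_0^T\frac{(\dot\phi_t-b(\phi_t))^2}{2\sigma^2(\phi_t)}dt.
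\end{align}
The equation itself needs no continuity. By a theorem of Engelbert and Schmidt (see \cite{ES} and \cite[Theorem 5.5.15]{KaSh}), if $(1+|b|)/\sigma^2$ is locally integrable, then \eqref{SDE} has a weak solution up to explosion, and this solution is unique in law. This leads to the question, raised explicitly in \cite[Section 1]{KS16}, of how far continuity can be relaxed in the Freidlin--Wentzell theorem.

Coefficients which jump across a single hyperplane were studied by Bou\'e, Dupuis and Ellis \cite{BDE} and by Chiang and Sheu \cite{CS00,CS02}; an analytic approach is given in \cite{IN}. On the line, Krykun \cite{Kr} treated piecewise smooth $b$ and $\sigma$ with one common jump. Kulik and Soboleva \cite{KS12} considered $b=0$ and a coefficient $\sigma$ which is continuous almost everywhere, and Sobolieva \cite{So} added a drift such that $b/\sigma^2$ has a bounded derivative. Spiliopoulos \cite{Sp} considered Feller generators $\eps D_vD_u$, a scaling in which there is no drift of order one. To our knowledge, the most general result for \eqref{SDE} with a discontinuous drift is due to Kulik and Sobolieva \cite{KS16}, who assume that $b$ and $\sigma$ have one-sided limits at every point. For drifts which are only bounded and measurable, the zero-noise limit has been studied in \cite{FMP}, but we know of no general LDP, even when $\sigma=1$.

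The present paper answers the question for the whole Engelbert--Schmidt class, under a mild condition at infinity. We show that the large deviations are governed by the Lebesgue classes of $b$ and $\sigma$ together with one function $\Lambda$, where $\Lambda(x)$ is the cost per unit time of resting at $x$. This function is a limit of local principal eigenvalues, and the LDP holds if and only if that limit exists. We compute $\Lambda$ in several cases, in particular when $\sigma$ is continuous and $b$ is an arbitrary locally integrable function. The rate function can differ from \eqref{FW} even on strictly monotone smooth paths, because slow motion may be produced more cheaply by alternating between fast motion and rest. We then construct an equation with a single discontinuity for which the LDP fails. Our formula also corrects the rate function of \cite{KS16} at certain common jumps of $b$ and $\sigma$ (see Remark \ref{compare}).

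The proofs work with the form of the generator in which the drift is absorbed into the scale function. The main step is a WKB asymptotic formula which needs only integrable coefficients. Two ideas come from other settings. The use of Laplace transforms of hitting times, whose critical exponent produces a linear piece of the rate function, is familiar from random walks in random environment \cite{GH,CGZ}. The function $\Lambda$ plays the role of the flux limiter of Imbert and Monneau \cite{IM}, here attached to every point of the line.

Section \ref{sec:main} defines the rate functions and states the results. Section \ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

\subsection{Notations}

Throughout, $(1+|b|)/\sigma^2$ is locally integrable. We write $B_\delta(x)=(x-\delta,x+\delta)$ and
\begin{gather*}
q=\frac{b}{\sigma^2},\qquad w=\frac1{\sigma^2},\qquad h=\frac{b^2}{2\sigma^2},\qquad
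\kappa_\lambda=\sqrt{(q^2-2\lambda w)^+}\quad(\lambda\in\real),\\
V(x)=\int_0^xq(y)dy,\qquad \rho(x)=\int_0^x\frac{dy}{\sigma(y)}.
\end{gather*}
Let $\Leb$ be the set of common Lebesgue points of $q$ and $w$. Its complement is a null set. We put
\begin{align*}
h_*(x)=\lim_{\delta\downarrow0}\essinf_{B_\delta(x)}h=\lim_{\delta\downarrow0}\inf_{\Leb\cap B_\delta(x)}h.
\end{align*}

The scale function of \eqref{SDE} has derivative $e^{-2V/\eps}$. For a bounded open interval $J$, let
\begin{align}\label{Rayleigh}
\lambda_\eps(J)=\inf_{f\in H^1_0(J)\setminus\{0\}}
\frac{\frac{\eps^2}{2}\int_J(f')^2e^{2V/\eps}dy}{\int_Jwf^2e^{2V/\eps}dy}.
\end{align}
Thus $\lambda_\eps(J)/\eps$ is the principal Dirichlet eigenvalue of the diffusion in $J$. Since $\lambda_\eps(J)$ increases when $J$ shrinks, the formulas
\begin{align*}
\Lambda^-(x)=\lim_{\delta\downarrow0}\liminf_{\eps\to0}\lambda_\eps(B_\delta(x)),\qquad
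\Lambda^+(x)=\lim_{\delta\downarrow0}\limsup_{\eps\to0}\lambda_\eps(B_\delta(x))
\end{align*}
define lower semicontinuous functions with values in $[0,\infty]$.

We call $\phi\in C([0,T])$ \emph{admissible} if $\phi_0=x_0$ and $\rho\circ\phi$ is absolutely continuous, and then we set $\dot\phi=\sigma(\phi)(\rho\circ\phi)'$. If $\sigma$ and $1/\sigma$ are locally bounded, the admissible paths are the absolutely continuous paths from $x_0$, and $\dot\phi$ is the usual derivative. For a lower semicontinuous $\Lambda:\real\to[0,\infty]$, define
\begin{align*}
M_\Lambda(x,v)=\sup_{\lambda<\Lambda(x)}\{\lambda+|v|\kappa_\lambda(x)\},\qquad
L_\Lambda(x,v)=M_\Lambda(x,v)-q(x)v.
\end{align*}
Note that $M_\Lambda(x,v)\geq\max\{\Lambda(x),|q(x)v|\}$, so $L_\Lambda\geq0$. We put
\begin{align*}
I_\Lambda(\phi)=\int_0^TL_\Lambda(\phi_t,\dot\phi_t)dt
\end{align*}
if $\phi$ is admissible, and $I_\Lambda(\phi)=\infty$ otherwise. Clearly $L_\Lambda(x,0)=\Lambda(x)$. All the functions $\Lambda$ that occur below satisfy $\Lambda\leq h$ on $\Leb$. At such points, the substitution $\lambda=(b^2-u^2)/(2\sigma^2)$ gives
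\begin{align}\label{Lag}
L_\Lambda(\cdot,v)=\frac{(v-b)^2}{2\sigma^2}
-\frac{\big[\big(\sqrt{b^2-2\sigma^2\Lambda}-|v|\big)^+\big]^2}{2\sigma^2}.
\end{align}

We also need the cost of resting at an interface between two constant media. For $c_i=(b_i,\sigma_i)\in\real\times(0,\infty)$, $i=1,2$, the parabola $g_{c_i}(p)=b_ip-\sigma_i^2p^2/2$ attains its maximum $h_i=b_i^2/(2\sigma_i^2)$ at $q_i=b_i/\sigma_i^2$. With $c(y)=(b(y),\sigma(y))$, let
\begin{align*}
H(c_1,c_2)&=\max_{p_1\leq p_2}\min\{g_{c_1}(p_1),g_{c_2}(p_2)\},\\
\Lambda_*(x)&=\lim_{\delta\downarrow0}\inf\big\{H(c(y),c(z)):y,z\in\Leb\cap B_\delta(x),\ y\leq z\big\}.
\end{align*}

\begin{Prop}\label{PropH}
The function $H$ is continuous and $0\leq H(c_1,c_2)\leq h_1\wedge h_2$. If the last inequality is strict, there is $p$ with $q_1>p>q_2$ and $g_{c_1}(p)=g_{c_2}(p)=H(c_1,c_2)$. More precisely:
\begin{itemize}
\item[(i)] if $b_1\geq0\geq b_2$, then $H(c_1,c_2)=0$;
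\item[(ii)] if $b_1b_2>0$, $\sigma_1\neq\sigma_2$ and $q_1>2(b_1-b_2)/(\sigma_1^2-\sigma_2^2)>q_2$, then
$$H(c_1,c_2)=\frac{2(b_1-b_2)(\sigma_1^2b_2-\sigma_2^2b_1)}{(\sigma_1^2-\sigma_2^2)^2};$$
\item[(iii)] in all other cases, $H(c_1,c_2)=h_1\wedge h_2$.
\end{itemize}
\end{Prop}

\begin{proof}
The choice $p_1=p_2=0$ gives $H\geq0$. Hence maximizers satisfy $|p_i|\leq2|q_i|$, and $H$ is continuous. If $q_1\leq q_2$, take $p_i=q_i$. If $q_1>q_2$, replacing both $p_1$ and $p_2$ by the projection of $p_1$ onto $[q_2,q_1]$ decreases neither $g_{c_1}(p_1)$ nor $g_{c_2}(p_2)$. On this interval $g_{c_1}$ increases and $g_{c_2}$ decreases. So either the graphs cross at an interior point and $H$ is their common value there, or $H=h_1\wedge h_2$. The only possible crossing points are $0$ and, if $\sigma_1\neq\sigma_2$, the point $2(b_1-b_2)/(\sigma_1^2-\sigma_2^2)$. This gives (i)--(iii).
\end{proof}

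\subsection{Main results}

\begin{Ass}\label{Ass}
The functions $b:\real\to\real$ and $\sigma:\real\to(0,\infty)$ are Borel, and
\begin{itemize}
\item[(i)] $(1+|b|)/\sigma^2\in L^1_{loc}(\real)$;
\item[(ii)] the solutions of \eqref{SDE} do not explode, and
$$\int_0^\infty\frac{dx}{\sigma(x)+b^+(x)}=\int_{-\infty}^0\frac{dx}{\sigma(x)+b^-(x)}=\infty.$$
\end{itemize}
\end{Ass}

Given (i), condition (ii) concerns only the behaviour at infinity. For instance, it holds if $\sigma(x)\leq K|x|$ and $xb(x)\leq Kx^2$ for some $K$ and all large $|x|$.

Our first result gives the form of all subsequential rate functions and characterizes the LDP.

\begin{Thm}\label{Main_1}
Suppose that Assumption \ref{Ass} is satisfied.
\begin{itemize}
\item[(i)] Every sequence $\eps_n\to0$ has a subsequence along which $X^\eps$ satisfies the LDP with a good rate function $I_\Lambda$, where $\Lambda$ is lower semicontinuous and $\Lambda^-\leq\Lambda\leq\Lambda^+$.
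\item[(ii)] The family $(X^\eps)$ satisfies the LDP if and only if $\Lambda^-(x)=\Lambda^+(x)$ for all $x\in\real$. In that case the rate function is $I_{\Lambda^-}$.
\end{itemize}
\end{Thm}

In particular, the validity of the LDP depends neither on $x_0$ nor on $T$. The next theorem allows the criterion to be checked directly from the coefficients.

\begin{Thm}\label{Main_2}
Under Assumption \ref{Ass}, we have $\Lambda_*\leq\Lambda^-\leq\Lambda^+\leq h_*$. Moreover, $\Lambda^+(x)=\Lambda_*(x)$ if
\begin{itemize}
\item[(a)] $\sigma$ is continuous at $x$,
\end{itemize}
or if $b$, $\sigma$ and $1/\sigma$ are bounded near $x$ and one of the following holds:
\begin{itemize}
\item[(b)] $b$ or $b/\sigma^2$ is continuous at $x$;
\item[(c)] $(b(y),\sigma(y))$ has at most two limit points as $y\to x$, $y\neq x$.
\end{itemize}
If every $x\in\real$ falls under one of these cases, then $(X^\eps)$ satisfies the LDP with the good rate function $I_{\Lambda_*}$.
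\end{Thm}

We single out two consequences. Call $x$ \emph{attracting} if every neighbourhood of $x$ contains points $y<z$ of $\Leb$ with $b(y)>0>b(z)$.

\begin{Cor}\label{Cor_1}
Let $\sigma>0$ be continuous, let $b\in L^1_{loc}(\real)$, and suppose that Assumption \ref{Ass} (ii) is satisfied. Then $(X^\eps)$ satisfies the LDP with the good rate function $I_\Lambda$, where $\Lambda(x)=0$ if $x$ is attracting and $\Lambda(x)=h_*(x)$ otherwise.
\end{Cor}

\begin{Cor}\label{Cor_2}
Suppose that Assumption \ref{Ass} is satisfied and that $b$, $\sigma$ and $1/\sigma$ have finite one-sided limits at every point. Then $(X^\eps)$ satisfies the LDP with the good rate function $I_\Lambda$, where $\Lambda(x)=H(c(x-),c(x+))$.
\end{Cor}

One discontinuity of the second kind can already destroy the LDP. Also, the number two in condition (c) cannot be increased.

\begin{Thm}\label{Main_3}
There is a function $\sigma:\real\to[1,4]$, infinitely differentiable on $\real\setminus\{0\}$, such that the solutions of \eqref{SDE} with $b=\sigma$ do not satisfy the LDP, for any $x_0\in\real$ and $T>0$. The same conclusion holds for some Borel function $\sigma:\real\to\{1,2,4\}$.
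\end{Thm}

\begin{Rem}\label{compare}
\begin{enumerate}
\item The rate function in \cite{KS16} is \eqref{FW} with the coefficients modified on a null set. For measurable drifts this form is too narrow. Let $O$ be a dense open set whose complement has positive measure, let $\sigma=1$, and let $b=1$ on $O$ and $b=2$ elsewhere. Then $\Lambda\equiv1/2$. For $x\notin O$ and $|v|<\sqrt3$, formula \eqref{Lag} gives
$$L_\Lambda(x,v)=\tfrac12+\sqrt3\,|v|-2v<\tfrac12(v-2)^2.$$

\item If $b=0$, then $h_*=0$. So the LDP holds with rate $\frac12\int_0^T|(\rho\circ\phi)'|^2dt$ under Assumption \ref{Ass} alone, without the almost everywhere continuity required in \cite{KS12}. The condition of \cite{So} on $b/\sigma^2$ is a special case of (b).

\item In cases (i) and (iii) of Proposition \ref{PropH}, Corollary \ref{Cor_2} agrees with \cite[Theorem 1]{KS16}. In case (ii) that theorem gives the resting cost $h_1\wedge h_2$, which is too large. The discrepancy comes from \cite[Section 3.2]{KS16}, where the function
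$$z\mapsto\frac{(b_1(1-z)+b_2z)^2}{2(\sigma_1^2(1-z)+\sigma_2^2z)},\qquad z\in[0,1],$$
taken from \cite{Kr}, is minimized as if it were monotone. For $c_1=(1,1)$ and $c_2=(2,2)$ it equals $1/2$ at both endpoints, while its minimum is $4/9=H(c_1,c_2)$, attained at $z=1/3$.
\end{enumerate}
\end{Rem}

\section{Proof of the main theorems}\label{sec:proofs}

Assumption \ref{Ass} is in force from now on. We drop $\eps$ from $X^\eps$ and write $\p_x$ for the law of the solution started at $x$. These laws form a strong Markov family, since $X$ in its natural scale is a time-changed Brownian motion \cite[Section 5.5]{KaSh}. We denote by $\zeta_y$ the hitting time of $y$ and by $\tau_J$ the exit time from an open interval $J$. The latter is almost surely finite if $J$ is bounded.

\subsection{Some auxiliary estimates}

Let $\phi$ be admissible and let $k$ be a locally integrable Borel function. If $k(\phi)\dot\phi$ is integrable on $[s,t]$, then
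\begin{align}\label{chain}
\int_{\phi_s}^{\phi_t}k(y)dy=\int_s^tk(\phi_u)\dot\phi_udu.
\end{align}
For bounded $k\sigma$, this is the change of variables formula for the absolutely continuous function $\rho\circ\phi$ and the bounded Borel function $(k\sigma)\circ\rho^{-1}$. The general case follows by truncation.

\begin{Lem}\label{Lem_I}
For every admissible $\phi$,
$$I_\Lambda(\phi)=\int_0^TM_\Lambda(\phi_t,\dot\phi_t)dt-V(\phi_T)+V(x_0).$$
\end{Lem}

\begin{proof}
By \eqref{chain}, it suffices to show that $q(\phi)\dot\phi$ is integrable whenever one side is finite. For the right side, use $M_\Lambda\geq|qv|$. If the left side is finite, then $(q(\phi)\dot\phi)^-$ is integrable, because $L_\Lambda\geq2(qv)^-$. Applying \eqref{chain} to $k=q\1_{\{|q\sigma|\leq N\}}$ and letting $N\to\infty$ shows that the positive part is integrable too.
\end{proof}

The Euler equation of \eqref{Rayleigh} is
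\begin{align}\label{ODE}
\frac{\eps^2}{2}f''+\eps qf'+\lambda wf=0,
\quad\text{that is,}\quad
\frac{\eps^2}{2}\big(e^{2V/\eps}f'\big)'+\lambda we^{2V/\eps}f=0.
\end{align}
Its solutions are $C^1$ functions with locally absolutely continuous derivative. We shall use three standard facts.
\begin{itemize}
\item[(F1)] The infimum in \eqref{Rayleigh} is attained at a solution of \eqref{ODE} with $\lambda=\lambda_\eps(J)$ which is positive in $J$. This follows from the compact embedding $H^1_0(J)\subset C(\overline J)$, after replacing a minimizer by its absolute value.
\item[(F2)] If $\lambda<\lambda_\eps(J)$, a nontrivial solution of \eqref{ODE} has at most one zero in $\overline J$. Otherwise its restriction between two zeros would have quotient $\lambda$ in \eqref{Rayleigh}.
\item[(F3)] If $f$ solves \eqref{ODE} and $J$ is bounded, then $e^{\lambda(t\wedge\tau_J)/\eps}f(X_{t\wedge\tau_J})$ is a martingale. This follows from the It\^o--Tanaka and occupation times formulas.
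\end{itemize}

The next lemma contains all the eigenvalue bounds we need. Its proof uses the classical ground state substitution and the IMS localization formula (see \cite[Chapter 3]{CFKS} for the latter).

\begin{Lem}\label{Lem_eig}
Let $J$ be a bounded open interval.
\begin{itemize}
\item[(i)] For every $\eps$, $\lambda_\eps(J)\geq\inf\{H(c(y),c(z)):y,z\in\Leb\cap J,\ y\leq z\}$.
\item[(ii)] If $y\in\Leb\cap J$, then $\limsup_{\eps\to0}\lambda_\eps(J)\leq h(y)$.
\item[(iii)] If $y<z$ belong to $\Leb\cap J$ and $q(y)>p>q(z)$, then
$$\limsup_{\eps\to0}\lambda_\eps(J)\leq\esssup_{u\in(y,z)}g_{c(u)}(p).$$
\item[(iv)] $\liminf_{\eps\to0}\lambda_\eps(J)\geq\min_{\overline J}\Lambda^-$. This remains true if $\eps$ is restricted to a sequence, both here and in the definition of $\Lambda^-$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $p:J\to\real$ be nondecreasing, let $\Pi$ be a primitive of $p$, and put $U=V-\Pi$. Let $f=\chi e^{-\Pi/\eps}$, where $\chi\in H^1$ has compact support in $J$. The denominator in \eqref{Rayleigh} is $\int w\chi^2e^{2U/\eps}du$. The numerator is $\frac12\int(\eps\chi'-p\chi)^2e^{2U/\eps}du$. Integrating the cross term by parts and using $qp-p^2/2=wg_c(p)$, we find that it equals
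\begin{align}\label{ground}
\int\Big(\frac{\eps^2}{2}(\chi')^2+w\,g_{c(u)}(p(u))\,\chi^2\Big)e^{2U/\eps}du
+\frac\eps2\int\chi^2e^{2U/\eps}dp.
\end{align}

(i) Let $\lambda$ be the infimum on the right side. Taking $y=z$ shows that $\lambda\leq h$ on $\Leb\cap J$. On this set, $g_{c(y)}(r)\geq\lambda$ is therefore equivalent to $|r-q(y)|\leq\kappa_\lambda(y)$. By the definition of $H$, we have $(q-\kappa_\lambda)(y)\leq(q+\kappa_\lambda)(z)$ for $y\leq z$ in $\Leb\cap J$. Hence
$$p(z)=\sup\{(q-\kappa_\lambda)(y):y\in\Leb\cap J,\ y\leq z\}$$
is finite and nondecreasing on $J$, and $g_{c(z)}(p(z))\geq\lambda$ for $z\in\Leb\cap J$. By \eqref{ground}, every compactly supported $f$ has quotient at least $\lambda$. Such functions are dense in $H^1_0(J)$.

(ii) Take the constant $p=q(y)$ and $\chi(u)=\chi_0((u-y)/\eps)$, where $\chi_0\in C^1_c(\real)$ is nonzero. Since $y\in\Leb$, the functions $q(y+\eps s)$ and $w(y+\eps s)$ of $s$ converge in $L^1_{loc}$ to $q(y)$ and $w(y)$. Also $(U(y+\eps s)-U(y))/\eps\to0$ locally uniformly. So the quotient tends to
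$$h(y)+\frac{\int(\chi_0')^2ds}{2w(y)\int\chi_0^2ds}.$$
Dilating $\chi_0$ makes the last term arbitrarily small.

(iii) Take the given constant $p$. Since $U'(y)>0>U'(z)$, the number $m=\max_{[y,z]}U$ exceeds both $U(y)$ and $U(z)$. For small $\gamma>0$, we can choose $\chi\in C^1_c((y,z))$ equal to $1$ on $\{U\geq m-2\gamma\}\cap[y,z]$. Then, with $C$ independent of $\eps$,
$$\int(\chi')^2e^{2U/\eps}du\leq Ce^{2(m-2\gamma)/\eps},\qquad
\int w\chi^2e^{2U/\eps}du\geq C^{-1}e^{2(m-\gamma)/\eps}.$$
The claim follows from \eqref{ground}.

(iv) Let $\lambda<\min_{\overline J}\Lambda^-$. Cover $\overline J$ by finitely many bounded open intervals $J_i$ such that $\lambda_\eps(J_i)>\lambda$ for all small $\eps$. Choose functions $\chi_i$ which are smooth in the variable $\rho$, have compact support in $J_i$, and satisfy $\sum\chi_i^2=1$ on $\overline J$. Then $\sum(\chi_i')^2\leq Cw$. For $f\in H^1_0(J)$ we get
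$$\sum_i\big((\chi_if)'\big)^2=(f')^2+f^2\sum_i(\chi_i')^2\leq(f')^2+Cwf^2.$$
Thus $\lambda_\eps(J)\geq\lambda-C\eps^2/2$ for small $\eps$.
\end{proof}

We call a sequence $\eps_n\to0$ \emph{regular} if the functions $\Lambda^-$ and $\Lambda^+$, computed along this sequence, coincide. Their common value $\Lambda$ is called its \emph{resting cost}. Every sequence has a regular subsequence: by a diagonal argument, we can make $\lambda_{\eps_n}(J)$ converge for all intervals $J$ with rational endpoints. A resting cost is lower semicontinuous and lies between the original functions $\Lambda^-$ and $\Lambda^+$. By Lemma \ref{Lem_eig} (ii),
\begin{align}\label{Lamh}
0\leq\Lambda\leq h\quad\text{on }\Leb.
\end{align}
In the next two subsections, $\eps$ tends to $0$ along a fixed regular sequence with resting cost $\Lambda$.

\subsection{The WKB asymptotics for integrable coefficients}

\begin{Lem}\label{Lem_WKB}
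Let $\alpha<\beta$ and $\lambda<\min_{[\alpha,\beta]}\Lambda$. Let $f_\eps^+$ and $f_\eps^-$ solve \eqref{ODE} with
$$f^+_\eps(\alpha)=0,\quad(f_\eps^+)'(\alpha)=1,\qquad f^-_\eps(\beta)=0,\quad(f_\eps^-)'(\beta)=-1.$$
For small $\eps$, they are positive on $(\alpha,\beta]$ and $[\alpha,\beta)$ respectively. Uniformly for $x,y$ in compact subsets of the respective interval,
$$\lim_{\eps\to0}\eps\log\frac{f^\pm_\eps(y)}{f^\pm_\eps(x)}=\int_x^y(\pm\kappa_\lambda-q)du.$$
\end{Lem}

\begin{proof}
By reflection, it is enough to consider $f=f^+_\eps$. By lower semicontinuity, there are $\tilde\lambda>\lambda$ and $\beta'>\beta$ with $\tilde\lambda<\min_{[\alpha,\beta']}\Lambda$. Let $\tilde f$ be the solution with parameter $\tilde\lambda$ and the same initial data as $f$. By Lemma \ref{Lem_eig} (iv) and (F2), both functions are positive on $(\alpha,\beta']$ for small $\eps$. Since
$$\frac{\eps^2}{2}\big(e^{2V/\eps}(f'\tilde f-f\tilde f')\big)'=(\tilde\lambda-\lambda)we^{2V/\eps}f\tilde f\geq0,$$
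we have
\begin{align}\label{Sturm}
r_\eps:=\eps f'/f\geq\eps\tilde f'/\tilde f\quad\text{on }(\alpha,\beta').
\end{align}
It suffices to prove that $r_\eps\to\kappa_\lambda-q$ in $L^1_{loc}(\alpha,\beta')$.

We first prove convergence at every $x\in\Leb\cap(\alpha,\beta')$. Put $\kappa=\kappa_\lambda(x)$ and $\tilde\kappa=\kappa_{\tilde\lambda}(x)$. By \eqref{Lamh}, $\kappa>\tilde\kappa>0$. Let $F_\eps(s)$ be the positive multiple of $f(x+\eps s)$ with $F_\eps(0)^2+F_\eps'(0)^2=1$. It solves
$$F_\eps''+2q(x+\eps s)F_\eps'+2\lambda w(x+\eps s)F_\eps=0,$$
and the coefficients converge in $L^1_{loc}(\real)$ to constants. By Gronwall's lemma, every subsequence has a further subsequence along which $F_\eps$ converges in $C^1_{loc}(\real)$ to a nontrivial solution $F$ of the limit equation. As $F\geq0$ on the whole line,
$$F(s)=Ae^{(\kappa-q(x))s}+Be^{(-\kappa-q(x))s},\qquad A,B\geq0,\quad A+B>0.$$
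Along a further subsequence, $\tilde f$ gives a limit $\tilde F$ of the same form, with $\tilde\kappa$ in place of $\kappa$. By \eqref{Sturm},
$$F'/F\geq\tilde F'/\tilde F\geq-\tilde\kappa-q(x)\quad\text{on }\real.$$
If $B>0$, then $F'(s)/F(s)\to-\kappa-q(x)$ as $s\to-\infty$, which contradicts this bound. Hence $B=0$, and $r_\eps(x)=F_\eps'(0)/F_\eps(0)\to\kappa-q(x)$.

Next we prove uniform integrability on $[x_1,x_2]$, where $x_1<x_2$ belong to $\Leb\cap(\alpha,\beta')$. The sequences $|r_\eps(x_1)|$ and $|r_\eps(x_2)|$ are bounded by some $N_0\geq1$. For $N>N_0$, the set $O=\{u\in[x_1,x_2]:|r_\eps(u)|>N\}$ is a disjoint union of open intervals. On each of them $r_\eps$ has constant sign, and $|r_\eps|=N$ at both ends. The Riccati equation $\eps r_\eps'=-r_\eps^2-2qr_\eps-2\lambda w$ gives
$$\eps(\log|r_\eps|)'=-r_\eps-2q-2\lambda w/r_\eps\quad\text{on }O.$$
The left side integrates to zero over each of the intervals. Therefore
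$$\int_O|r_\eps|du\leq\int_O(2|q|+2|\lambda|w)du.$$
In particular, the measure of $O$ is at most $C/N$, with $C$ independent of $\eps$ and $N$. The right side thus tends to $0$ as $N\to\infty$, uniformly in $\eps$. Vitali's convergence theorem completes the proof.
\end{proof}

We put
$$D_\lambda(x,y)=\Big|\int_x^y\kappa_\lambda du\Big|.$$

\begin{Lem}\label{Lem_Lap}
Let $J$ be a bounded open interval, $x\in J$, $y\in\partial J$ and $\lambda<\min_{\overline J}\Lambda$. Then
$$\lim_{\eps\to0}\eps\log\e_x\big[e^{\lambda\tau_J/\eps};X_{\tau_J}=y\big]=V(y)-V(x)-D_\lambda(x,y).$$
\end{Lem}

\begin{proof}
Let $J=(\alpha,\beta)$ and let $\eps$ be small. The solution $f^+_\eps+f^-_\eps$ has a positive minimum on $\overline J$. So (F3) and Fatou's lemma give $\e_x[e^{\lambda\tau_J/\eps}]<\infty$. By (F3) and dominated convergence, the expectation in the statement equals $f_\eps^+(x)/f_\eps^+(\beta)$ if $y=\beta$, and $f_\eps^-(x)/f_\eps^-(\alpha)$ if $y=\alpha$. Now apply Lemma \ref{Lem_WKB}.
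\end{proof}

\subsection{Estimates for travelling and resting}

Let $x,y\in\real$, and let $\ell$ be a real number such that $\Lambda\geq\ell$ on the closed segment between $x$ and $y$. For $\lambda<\ell$, \eqref{Lamh} gives $w/\kappa_\lambda\leq\sqrt{w/(2(\ell-\lambda))}$ almost everywhere on this segment. By dominated convergence,
$$\theta_\lambda(x,y)=\Big|\int_x^y\frac{w}{\kappa_\lambda}du\Big|$$
is continuous in $\lambda\in(-\infty,\ell)$, tends to $0$ as $\lambda\to-\infty$, and satisfies $\partial_\lambda D_\lambda(x,y)=-\theta_\lambda(x,y)$.

\begin{Lem}\label{Lem_travel}
Let $x,y,\ell$ be as above and let $J$ be an open interval containing $x$ and $y$. For $\lambda<\ell$ and $\eta>0$,
\begin{multline*}
\liminf_{\eps\to0}\eps\log\p_x\big(\zeta_y<\tau_J,\ |\zeta_y-\theta_\lambda(x,y)|<\eta\big)\\
\geq V(y)-V(x)-D_\lambda(x,y)-\lambda\theta_\lambda(x,y).
\end{multline*}
\end{Lem}

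\begin{proof}
The case $x=y$ is trivial, and by symmetry we may assume $x<y$. Choose $\alpha<x$ in $J$ with $\lambda<\min_{[\alpha,y]}\Lambda$. Write $\tau=\tau_{(\alpha,y)}$ and $\theta=\theta_\lambda(x,y)$. Define a probability measure by
$$d\mathbb{Q}_\eps=Z_\eps^{-1}e^{\lambda\tau/\eps}\1_{\{X_\tau=y\}}d\p_x,$$
where $Z_\eps$ is the normalizing constant. By Lemma \ref{Lem_Lap}, for $s$ near $0$,
$$\lim_{\eps\to0}\eps\log\int e^{s\tau/\eps}d\mathbb{Q}_\eps=D_\lambda(x,y)-D_{\lambda+s}(x,y)=s\theta+o(s).$$
The exponential Chebyshev inequality, with small $s$ of either sign, shows that $\mathbb{Q}_\eps(|\tau-\theta|<\eta')\to1$ for every $\eta'\in(0,\eta)$. Consequently
$$\p_x(X_\tau=y,\ |\tau-\theta|<\eta')\geq(1-o(1))Z_\eps e^{-(\lambda\theta+|\lambda|\eta')/\eps}.$$
On this event $\zeta_y=\tau<\tau_J$. Apply Lemma \ref{Lem_Lap} to $Z_\eps$ and let $\eta'\downarrow0$.
\end{proof}

\begin{Lem}\label{Lem_rest}
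Let $J$ be an open interval and let $x\in J$ satisfy $\Lambda(x)<\infty$. Let $t,\eta>0$ and $\xi=\inf\{u\geq t:X_u=x\}$. Then
$$\liminf_{\eps\to0}\eps\log\p_x(\xi<\tau_J,\ \xi\leq t+\eta)\geq-t\Lambda(x).$$
\end{Lem}

\begin{proof}
Fix $\gamma>0$. Apply Lemma \ref{Lem_travel}, with $\lambda=-1$ and $\ell=0$, to the two crossings of $B=B_\delta(x)$. The times $\theta_{-1}$ and the exponents tend to $0$ with $\delta$. So we can fix $\delta$ such that $\overline B\subset J$ and, for small $\eps$,
\begin{align}\label{short}
\p_y(\zeta_z<\tau_J,\ \zeta_z\leq\eta/2)\geq e^{-\gamma/\eps}
\end{align}
when $y$ and $z$ are the two endpoints of $B$, in either order. For arbitrary $y,z\in\overline B$, one of the two crossings visits first $y$ and then $z$. By the strong Markov property at $\zeta_y$, \eqref{short} holds for all $y,z\in\overline B$.

Let $f$ be the eigenfunction of (F1) on $B$, and let $z_\eps$ be a point where it attains its maximum. By (F3),
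$$f(z_\eps)=e^{t\lambda_\eps(B)/\eps}\e_{z_\eps}[f(X_t);\tau_B>t],$$
so $\p_{z_\eps}(\tau_B>t)\geq e^{-t\lambda_\eps(B)/\eps}$. Now let the process go from $x$ to $z_\eps$ as in \eqref{short}, stay in $B$ for time $t$, and return to $x$ as in \eqref{short}. This gives
$$\p_x(\xi<\tau_J,\ \xi\leq t+\eta)\geq e^{-(2\gamma+t\lambda_\eps(B))/\eps}.$$
Since $\limsup_{\eps\to0}\lambda_\eps(B)\leq\Lambda(x)$ and $\gamma$ is arbitrary, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{Main_1}}

In Steps 1--3 we prove the LDP, with the good rate function $I_\Lambda$, along a regular sequence with resting cost $\Lambda$. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it is enough to prove exponential tightness and, for every $\phi\in C([0,T])$, the bounds
\begin{align}
\lim_{\delta\downarrow0}\limsup_{\eps\to0}\eps\log\p_{x_0}(\|X-\phi\|_\infty<\delta)&\leq-I_\Lambda(\phi),\label{upper}\\
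\lim_{\delta\downarrow0}\liminf_{\eps\to0}\eps\log\p_{x_0}(\|X-\phi\|_\infty<\delta)&\geq-I_\Lambda(\phi).\label{lower}
\end{align}

\medskip\noindent\emph{Step 1: exponential tightness.}
Lemma \ref{Lem_Lap} applies to every $\lambda=-\mu<0$. Together with Chebyshev's inequality, it gives
\begin{align}\label{exit}
\limsup_{\eps\to0}\eps\log\p_x(\tau_J\leq t)\leq\mu t+\max_{y\in\partial J}\{V(y)-V(x)-D_{-\mu}(x,y)\}.
\end{align}
We have
$$\kappa_{-1}\mp q=\frac{2}{\sqrt{b^2+2\sigma^2}\pm b}\geq\frac1{\sigma+b^\pm}.$$
Take $\mu=1$, $x=x_0$, $t=T$ and $J=(-R,R)$. By Assumption \ref{Ass} (ii), the left side of \eqref{exit} tends to $-\infty$ as $R\to\infty$. For fixed $x$ and $J$, it also tends to $-\infty$ as $t\downarrow0$. To see this, take $\mu=1/t$ and use $\kappa_{-\mu}\geq\sqrt{2\mu}/\sigma$.

Let $\omega(t)$ be the modulus of continuity of $X$ on $[0,T]$. Consider the successive passages of $X$ from a point of the grid $\Gamma=x_0+\delta\mathbb{Z}$ to a neighbouring point. If every passage which starts in $[0,T]$ lasts longer than $t$, then $\omega(t)\leq3\delta$. Otherwise, the first passage lasting at most $t$ is among the first $1+T/t$ passages. By the strong Markov property,
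$$\p_{x_0}(\omega(t)>3\delta)\leq\p_{x_0}(\tau_{(-R,R)}\leq T)
+\Big(1+\frac Tt\Big)\max_{x\in\Gamma\cap(-R,R)}\p_x(\tau_{B_\delta(x)}\leq t).$$
Letting $\eps\to0$, then $t\downarrow0$, then $R\to\infty$, we get
$$\lim_{t\downarrow0}\limsup_{\eps\to0}\eps\log\p_{x_0}(\omega(t)>3\delta)=-\infty\quad\text{for every }\delta>0.$$
Since each single law is tight, the Arzel\`a--Ascoli theorem shows that the sequence is exponentially tight.

\medskip\noindent\emph{Step 2: proof of \eqref{upper}.}
We may assume $\phi_0=x_0$. For $0\leq s<t\leq T$, put
$$\ell(s,t)=\min_{u\in[s,t]}\Lambda(\phi_u),\qquad
G(s,t)=\sup_{\lambda<\ell(s,t)}\{\lambda(t-s)+D_\lambda(\phi_s,\phi_t)\}\geq0.$$
Given $\lambda<\ell(s,t)$, choose a bounded open interval $J\supset\phi([s,t])$ with $\lambda<\min_{\overline J}\Lambda$. With the notation of Lemma \ref{Lem_WKB} for this interval, let $f=f_\eps^+$ if $\phi_t\geq\phi_s$, and $f=f^-_\eps$ otherwise. By (F3), for small $\delta$ and $\eps$,
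$$\sup_{x\in B_\delta(\phi_s)}\p_x\big(\tau_J>t-s,\ X_{t-s}\in B_\delta(\phi_t)\big)
\leq e^{-\lambda(t-s)/\eps}\frac{\sup_{B_\delta(\phi_s)}f}{\inf_{B_\delta(\phi_t)}f}.$$
As $\eps\to0$ and then $\delta\downarrow0$, $\eps$ times the logarithm of the right side tends to
$$V(\phi_t)-V(\phi_s)-\lambda(t-s)-D_\lambda(\phi_s,\phi_t).$$
Let $S$ be the supremum of $\sum_iG(t_{i-1},t_i)$ over all partitions of $[0,T]$. By the Markov property, the left side of \eqref{upper} is at most $V(\phi_T)-V(x_0)-S$. In view of Lemma \ref{Lem_I}, it remains to show that if $S<\infty$, then $\phi$ is admissible and $S\geq\int_0^TM_\Lambda(\phi,\dot\phi)du$.

Let $\psi=\rho\circ\phi$. Using only negative values of $\lambda$, we get
$$G(s,t)\geq\sup_{\mu>0}\big\{\sqrt{2\mu}\,|\psi_t-\psi_s|-\mu(t-s)\big\}=\frac{|\psi_t-\psi_s|^2}{2(t-s)}.$$
By the Cauchy--Schwarz inequality, $S<\infty$ implies that $\psi$ is absolutely continuous. So $\phi$ is admissible.

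Let $G_m$ be the step function equal to $G(s,t)/(t-s)$ on each interval $[s,t)$ of the $m$-th dyadic partition of $[0,T]$. For rational $\lambda$ and $N\in\mathbb{N}$, put $k=\kappa_\lambda\wedge(N/\sigma)$. By \eqref{chain},
$$D_\lambda(\phi_s,\phi_t)\geq\Big|\int_s^tk(\phi_u)\dot\phi_udu\Big|.$$
If $\lambda<\Lambda(\phi_u)$, then $\lambda<\ell(s,t)$ for all short intervals $[s,t]$ containing $u$. Hence, by Lebesgue's differentiation theorem, for almost every $u$,
$$\liminf_{m\to\infty}G_m(u)\geq\lambda+k(\phi_u)|\dot\phi_u|$$
for all rational $\lambda<\Lambda(\phi_u)$ and all $N$. The supremum of the right side over these $\lambda$ and $N$ is $M_\Lambda(\phi_u,\dot\phi_u)$. Since $\int_0^TG_mdu\leq S$, Fatou's lemma gives the required inequality.

\medskip\noindent\emph{Step 3: proof of \eqref{lower}.}
Let $I_\Lambda(\phi)<\infty$ and $\delta>0$. By Lemma \ref{Lem_I}, $M_\Lambda(\phi,\dot\phi)$ is integrable. Divide $[0,T]$ into $m$ blocks of length $\Delta=T/m$, with $m$ so large that $|\phi_u-\phi_{u'}|<\delta/4$ whenever $|u-u'|\leq2\Delta$. Let $0<\eta<\Delta/(5m)$.

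Consider one block $[s,t]$. Put $J=B_{\delta/2}(\phi_s)$ and $\ell=\ell(s,t)$, and choose $r\in[s,t]$ with $\Lambda(\phi_r)=\ell$. The number $\ell$ is finite, because $M_\Lambda\geq\Lambda$. For $\lambda<\ell$, let
$$D(\lambda)=D_\lambda(\phi_s,\phi_r)+D_\lambda(\phi_r,\phi_t),\qquad
\theta(\lambda)=\theta_\lambda(\phi_s,\phi_r)+\theta_\lambda(\phi_r,\phi_t).$$
Both segments lie in $\phi([s,t])$, where $\Lambda\geq\ell$. By \eqref{chain},
\begin{align}\label{block}
\lambda\Delta+D(\lambda)\leq\int_s^t\big(\lambda+\kappa_\lambda(\phi_u)|\dot\phi_u|\big)du\leq\int_s^tM_\Lambda(\phi_u,\dot\phi_u)du.
\end{align}
There is $\lambda<\ell$ such that
\begin{align}\label{choice}
\theta(\lambda)\leq\Delta,\qquad(\ell-\lambda)(\Delta-\theta(\lambda))\leq\eta.
\end{align}
Indeed, $\theta$ is continuous and tends to $0$ at $-\infty$. Either it takes the value $\Delta$, or it stays below $\Delta$ and we can take $\lambda$ close to $\ell$.

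We now require the process to do the following, without leaving $J$:
\begin{itemize}
\item travel from $\phi_s$ to $\phi_r$, as in Lemma \ref{Lem_travel};
\item rest at $\phi_r$ for the time $\Delta-\theta(\lambda)+2\eta$, as in Lemma \ref{Lem_rest};
\item travel from $\phi_r$ to $\phi_t$, as in Lemma \ref{Lem_travel}.
\end{itemize}
This procedure ends at $\phi_t$ at a stopping time, and its duration lies in $[\Delta,\Delta+5\eta]$. Let $\pi_\eps$ be its probability. By the strong Markov property, \eqref{block} and \eqref{choice},
\begin{align*}
\liminf_{\eps\to0}\eps\log\pi_\eps
&\geq V(\phi_t)-V(\phi_s)-D(\lambda)-\lambda\theta(\lambda)-\ell(\Delta-\theta(\lambda)+2\eta)\\
&\geq V(\phi_t)-V(\phi_s)-\int_s^tM_\Lambda(\phi_u,\dot\phi_u)du-(1+2\ell)\eta.
\end{align*}

Perform the $m$ procedures one after another. The last one ends no earlier than $T$. The $i$-th one takes place within the time interval $[(i-1)\Delta,(i+1)\Delta]$, and during it $X$ stays within $\delta/2$ of $\phi_{(i-1)\Delta}$. So $\|X-\phi\|_\infty<\delta$ on the resulting event. We multiply the probabilities, let $\eta\downarrow0$ with the blocks fixed, and use Lemma \ref{Lem_I}. This proves \eqref{lower}.

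Since every sequence has a regular subsequence, part (i) follows.

\medskip\noindent\emph{Step 4: proof of (ii).}
If $\Lambda^-=\Lambda^+$, then every sequence is regular with resting cost $\Lambda^-$. So the whole family satisfies the LDP with rate function $I_{\Lambda^-}$.

Conversely, suppose that the family satisfies the LDP. Rate functions are unique \cite[Lemma 4.1.4]{DZ}, so $I_\Lambda$ is the same for all regular sequences. We check that $I_\Lambda$ determines $\Lambda$.

Fix $x\in\real$ and put $v=|b|+N\sigma$, with $N$ so large that $t_0=|\int_{x_0}^xdy/v(y)|<T$. Let $\phi$ move monotonically from $x_0$ to $x$ according to $|\int_{x_0}^{\phi_t}dy/v(y)|=t$, and let it stay at $x$ after time $t_0$. This path is admissible. For almost every $t<t_0$ we have $\phi_t\in\Leb$ and $|\dot\phi_t|=v(\phi_t)\geq|b(\phi_t)|$, so the second term in \eqref{Lag} vanishes. Hence
$$I_\Lambda(\phi)=C+(T-t_0)\Lambda(x),$$
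where $C$ does not depend on $\Lambda$ and $0\leq C\leq2|\int_{x_0}^xvw\,dy|<\infty$. Thus all regular sequences have the same resting cost $\Lambda$.

For each $\delta>0$, some regular sequence attains $\limsup_{\eps\to0}\lambda_\eps(B_\delta(x))$. Therefore $\Lambda(x)\geq\Lambda^+(x)$. On the other hand, we can choose $\eps_n<1/n$ with $\lambda_{\eps_n}(B_{1/n}(x))\leq\Lambda^-(x)+1/n$. The same bound holds for $\lambda_{\eps_n}(B_\delta(x))$ once $1/n<\delta$. Passing to a regular subsequence gives $\Lambda(x)\leq\Lambda^-(x)$. Hence $\Lambda^-(x)=\Lambda^+(x)$.
\qed

\subsection{Proof of Theorem \ref{Main_2} and its corollaries}

The inequalities $\Lambda_*\leq\Lambda^-$ and $\Lambda^+\leq h_*$ follow from parts (i) and (ii) of Lemma \ref{Lem_eig}. We show that $\Lambda^+(x)\leq\Lambda_*(x)$ in each of the three cases. The LDP then follows from Theorem \ref{Main_1}.

Assume (a). If $x$ is attracting, Lemma \ref{Lem_eig} (iii) with $p=0$ gives $\Lambda^+(x)=0$. If $x$ is not attracting, we claim that $\Lambda_*(x)\geq h_*(x)$. Let $0<m<h_*(x)$; if there is no such $m$, the claim is trivial. For small $\delta$, we have $|b|>\sigma\sqrt{2m}$ on $\Leb\cap B_\delta(x)$, and $\sgn b$ is nondecreasing on this set. So $p(y)=\sqrt{2m}\,\sgn(b(y))/\sigma(x)$ is nondecreasing there, and
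$$g_{c(y)}(p(y))\geq m\Big(2\frac{\sigma(y)}{\sigma(x)}-\frac{\sigma^2(y)}{\sigma^2(x)}\Big).$$
The right side tends to $m$ as $y\to x$. Taking $p_1=p(y)$ and $p_2=p(z)$ in the definition of $H(c(y),c(z))$, we get $\Lambda_*(x)\geq m$. This proves the claim, and with it case (a) and Corollary \ref{Cor_1}.

Assume (b) or (c). Choose $y_n\leq z_n$ in $\Leb$, both tending to $x$, with $H(c(y_n),c(z_n))\to\Lambda_*(x)$. By the local bounds, we may assume that $c(y_n)\to c_1$ and $c(z_n)\to c_2$ in $\real\times(0,\infty)$. Then $\Lambda_*(x)=H(c_1,c_2)$. If $H(c_1,c_2)=h_1\wedge h_2$, we are done, since $\Lambda^+(x)\leq h_*(x)\leq h_1\wedge h_2$. Otherwise, Proposition \ref{PropH} provides $p$ such that
\begin{align}\label{cross}
q_1>p>q_2,\qquad g_{c_1}(p)=g_{c_2}(p)=\Lambda_*(x).
\end{align}

Under (b) this is impossible. Continuity of $b/\sigma^2$ would give $q_1=q_2$. Continuity of $b$ would give $b_1=b_2$, hence $\sigma_1\neq\sigma_2$ and $p=0$, although $q_1$ and $q_2$ have the same sign.

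Under (c), the distinct points $c_1$ and $c_2$ are the two limit points of $c$ at $x$. (If $y_n$ or $z_n$ equals $x$, then $x\in\Leb$, and $c(x)$ is itself a limit point.) By \eqref{cross}, $g_{c(u)}(p)\to\Lambda_*(x)$ as $u\to x$, $u\neq x$. Moreover, $q(y_n)>p>q(z_n)$ for large $n$. Lemma \ref{Lem_eig} (iii) now gives $\Lambda^+(x)\leq\Lambda_*(x)$.

Finally, in the setting of Corollary \ref{Cor_2}, case (c) applies at every $x$. Since $H$ is continuous and $H\leq h_1\wedge h_2$,
$$\Lambda_*(x)=\min\{h(x-),\,h(x+),\,H(c(x-),c(x+))\}=H(c(x-),c(x+)).$$
This proves Corollary \ref{Cor_2}.
\qed

\subsection{Proof of Theorem \ref{Main_3}}

In this proof $b=\sigma$, with values in $[1,4]$, so Assumption \ref{Ass} is satisfied. We write $\lambda_\eps(J;\sigma)$ for the quantity \eqref{Rayleigh}. For fixed $\eps$ and $J\subset(-1,1)$, it is continuous in $\sigma$ for the norm of $L^1(-1,1)$. Indeed, a small change of $\sigma$ in this norm changes $V$ little in the uniform norm and $w$ little in $L^1$. Since $\|f\|_\infty^2\leq2\int(f')^2dy$ for $f\in H^1_0(J)$, the reciprocal of the quotient in \eqref{Rayleigh} is continuous in $\sigma$, uniformly in $f$.

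Here $h\equiv1/2$. By Proposition \ref{PropH}, an interface with the value $\sigma_1$ on the left and $\sigma_2$ on the right has
$$H=\frac{2\sigma_1\sigma_2}{(\sigma_1+\sigma_2)^2}\quad\text{if }\sigma_1<\sigma_2,\qquad H=\frac12\quad\text{otherwise}.$$
So resting at a jump from $1$ to $4$ costs $8/25<1/3$, while resting at a jump from $1$ to $2$ or from $2$ to $4$ costs $4/9>2/5$. We shall accumulate at the origin transitions from $1$ to $4$ which act as single jumps for some values of $\eps$ but not for others.

Let $\mathcal C$ be one of the following two classes:
\begin{itemize}
\item the smooth functions from $\real$ to $[1,4]$;
\item the right-continuous step functions with values in $\{1,2,4\}$, finitely many jumps, and no jump from $1$ to $4$.
\end{itemize}
For $\sigma\in\mathcal C$, Theorem \ref{Main_2} gives $\Lambda^-\geq\Lambda_*\geq4/9$. By Lemma \ref{Lem_eig} (iv),
\begin{align}\label{classC}
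\liminf_{\eps\to0}\lambda_\eps((-1,1);\sigma)\geq4/9,\qquad\sigma\in\mathcal C.
\end{align}

We construct $\sigma^{(k)}\in\mathcal C$ and $r_k>0$ with $\sigma^{(k)}=4$ on $(-\infty,r_k]$, starting from $\sigma^{(0)}\equiv4$ and $r_0=1$. Suppose that $\sigma^{(k-1)}$ and $r_{k-1}$ are given. By \eqref{classC}, there is $\eps_k<1/k$ with $\lambda_{\eps_k}((-1,1);\sigma^{(k-1)})>2/5$. By continuity, there is $s_k\in(0,r_{k-1}/3)$ such that
\begin{align}\label{high}
\lambda_{\eps_k}((-1,1);\sigma)>2/5
\end{align}
for every Borel $\sigma:\real\to[1,4]$ which equals $\sigma^{(k-1)}$ outside $(0,3s_k)$.

Let $\tilde\sigma$ equal $1$ on $[s_k,2s_k)$ and $\sigma^{(k-1)}$ elsewhere. We have $1>2/5>1/4$ and $g_{(1,1)}(2/5)=g_{(4,4)}(2/5)=8/25$. So Lemma \ref{Lem_eig} (iii), with $p=2/5$, yields $\eps_k'<1/k$ such that $\lambda_{\eps'_k}((s_k,3s_k);\tilde\sigma)<1/3$.

The function $\tilde\sigma$ is an $L^1$ limit of functions in $\mathcal C$ which equal $\sigma^{(k-1)}$ outside $(s_k/2,3s_k)$. For the first class, smooth the two new jumps. For the second, insert a short interval with the value $2$ at $2s_k$. By continuity, one of these functions, which we call $\sigma^{(k)}$, satisfies
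\begin{align}\label{low}
\lambda_{\eps'_k}((s_k,3s_k);\sigma^{(k)})<1/3.
\end{align}
We put $r_k=s_k/2$, which completes the induction. Note that $r_k\downarrow0$.

Define $\sigma=4$ on $(-\infty,0]$ and $\sigma=\sigma^{(k)}$ on $[r_k,\infty)$ for every $k$. These definitions are consistent. Depending on the class $\mathcal C$, the function $\sigma$ is smooth on $\real\setminus\{0\}$ or takes only the values $1,2,4$. It equals $\sigma^{(k-1)}$ outside $(0,3s_k)$, so \eqref{high} gives $\Lambda^+(0)\geq2/5$. It equals $\sigma^{(k)}$ on $(s_k,3s_k)$, and this interval lies in any given neighbourhood of $0$ for large $k$. So \eqref{low} gives $\Lambda^-(0)\leq1/3$. By Theorem \ref{Main_1} (ii), the LDP fails for every $x_0$ and $T$.
\qed

\begin{thebibliography}{99}

\bibitem{BDE} M. Bou\'e, P. Dupuis and R. S. Ellis, Large deviations for small noise diffusions with discontinuous statistics, \emph{Probab. Theory Related Fields} 116 (2000), 125--149.

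\bibitem{CS00} T.-S. Chiang and S.-J. Sheu, Large deviation of diffusion processes with discontinuous drift and their occupation times, \emph{Ann. Probab.} 28 (2000), 140--165.

\bibitem{CS02} T.-S. Chiang and S.-J. Sheu, Small perturbation of diffusions in inhomogeneous media, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 285--318.

\bibitem{CGZ} F. Comets, N. Gantert and O. Zeitouni, Quenched, annealed and functional large deviations for one-dimensional random walk in random environment, \emph{Probab. Theory Related Fields} 118 (2000), 65--114.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{ES} H. J. Engelbert and W. Schmidt, On one-dimensional stochastic differential equations with generalized drift, in \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985, 143--155.

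\bibitem{FMP} U. S. Fjordholm, M. Musch and A. Pilipenko, The zero-noise limit of SDEs with $L^\infty$ drift, arXiv:2205.15082.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GH} A. Greven and F. den Hollander, Large deviations for a random walk in random environment, \emph{Ann. Probab.} 22 (1994), 1381--1428.

\bibitem{IM} C. Imbert and R. Monneau, Flux-limited solutions for quasi-convex Hamilton--Jacobi equations on networks, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 357--448.

\bibitem{IN} C. Imbert and V. D. Nguyen, Effective junction conditions for degenerate parabolic equations, arXiv:1601.01862.

\bibitem{KaSh} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Kr} I. H. Krykun, Large deviation principle for stochastic equations with local time, \emph{Theory Stoch. Process.} 15(31), no. 2 (2009), 140--155.

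\bibitem{KS12} A. M. Kulik and D. D. Soboleva, Large deviations for one-dimensional SDE with discontinuous diffusion coefficient, \emph{Theory Stoch. Process.} 18(34), no. 1 (2012), 101--110.

\bibitem{KS16} A. Kulik and D. Sobolieva, Large deviation principle for one-dimensional SDEs with discontinuous coefficients, \emph{Mod. Stoch. Theory Appl.} 3 (2016), 145--164.

\bibitem{So} D. D. Sobolieva, Large deviation principle for one-dimensional SDEs with discontinuous coefficients, \emph{Theory Stoch. Process.} 18(34), no. 2 (2012), 102--108.

\bibitem{Sp} K. Spiliopoulos, Large deviations principle for a large class of one-dimensional Markov processes, arXiv:1006.3143.

\end{thebibliography}

\end{document}
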